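\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\DeclareMathOperator{\ADF}{ADF}
\DeclareMathOperator{\CDF}{CDF}
\DeclareMathOperator{\MADF}{MADF}
\DeclareMathOperator{\MCDF}{MCDF}
\DeclareMathOperator{\len}{len}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\norm}[2]{\Vert{#1}\Vert_{#2}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A Universal Merit Factor Bound]{A Universal Merit Factor Bound for Doubling Constructions and Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Rudin-Shapiro-like recursion doubles the length of a sequence at each step, and gives asymptotic merit factor at most $3$ whichever signs are chosen along the way. We show that a ceiling of this kind applies to every construction with a free sign at each binary digit. For any unimodular sequence of length $2^n$, the autocorrelation demerit factor, averaged over these signs, exceeds $1/7.81$, and it exceeds $1/5.81$ when $n$ is large. Equivalently, the multivariate merit factor of a Boolean function, or of any unimodular $2\times\cdots\times 2$ array, is bounded by an absolute constant. So the conjecture that merit factors are bounded, recently disproved for sequences, is true for these arrays. A bound persists for seeds of length up to $2^{\theta n}$ with $\theta<1$, and the threshold $\theta=1$ is sharp. We also obtain an inequality between autocorrelation and crosscorrelation that does not follow from the Pursley-Sarwate bound.
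\end{abstract}

\maketitle

\section{Introduction}

This paper establishes a limit on the correlation performance of all sequences that share one feature of the Rudin-Shapiro-like polynomials: a sign may be chosen freely each time the length doubles.

We identify a sequence $(f_0,\ldots,f_{N-1})$ of complex numbers with the polynomial $f(z)=\sum_j f_jz^j$, and write $\len f=N$. The sequence is {\it unimodular} if all its terms have magnitude $1$, and {\it binary} if they all lie in $\{-1,1\}$. Norms are taken with respect to normalized Lebesgue measure on the unit circle, or on a product of unit circles when there are several variables. The {\it autocorrelation} and {\it crosscorrelation demerit factors} are
\begin{equation}\label{demerit}
\ADF(f)=\frac{\norm{f}{4}^4}{\norm{f}{2}^4}-1,
\qquad
\CDF(f,g)=\frac{\norm{fg}{2}^2}{\norm{f}{2}^2\norm{g}{2}^2}.
\end{equation}
These are normalized sums of the squared magnitudes of the aperiodic correlations. The {\it merit factor} of $f$ is $1/\ADF(f)$.

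Borwein and Mossinghoff \cite{BM} start from a {\it seed} $p_0$ of length $\ell$ and define the {\it Rudin-Shapiro-like polynomials} by
\begin{equation}\label{recursion}
p_{k+1}(z)=p_k(z)+\sigma_kz^{\len p_k}p_k^\dag(-z),
\end{equation}
where $p^\dag$ is the conjugate reciprocal of $p$ and the signs $\sigma_k\in\{-1,1\}$ are arbitrary. They proved the following for binary seeds, and Katz, Lee, and Trunov \cite{KLT} extended it to complex seeds and found the corresponding crosscorrelation formula. The case $p_0=1$ goes back to \cite{Littlewood,HJJ}.

\begin{theorem}[Borwein-Mossinghoff, 2000]\label{old}
The value of $\ADF(p_n)$ does not depend on the signs $\sigma_k$, and $\lim_{n\to\infty}\ADF(p_n)\geq 1/3$.
\end{theorem}

Golay \cite{Golay} expected the merit factors of all binary sequences to be bounded. For some years the largest proven asymptotic value was $6.34\ldots$ \cite{JKS}. The expectation has now been refuted: binary merit factors are unbounded \cite{OpenAI1}, and there are even ultraflat binary sequences \cite{OpenAI2}. It is natural to ask whether some better doubling rule could also give unbounded merit factor. The proof of Theorem \ref{old} says nothing about this, since it is a calculation with the particular rule \eqref{recursion}.

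To pose the question without reference to any rule, let $f$ have length $2^n\ell$, and write each index as
\begin{equation}\label{digits}
j=r+\ell\sum_{i=0}^{n-1}2^ix_i,\qquad 0\leq r<\ell,\quad x_i\in\{0,1\}.
\end{equation}
For $\epsilon\in\{-1,1\}^n$, the {\it twist} $f^\epsilon$ is the sequence whose $j$th term is $f_j\prod_i\epsilon_i^{x_i}$. The $2^n$ polynomials $p_n$ that \eqref{recursion} produces from one seed are exactly the twists of any one of them (Lemma \ref{stems}). When $\ell=1$, the twists are the products of $f$ with the Walsh sequences. We define the {\it mean demerit factors}
\[
\MADF_n(f)=\frac{1}{2^n}\sum_\epsilon\ADF(f^\epsilon),
\qquad
\MCDF_n(f,g)=\frac{1}{2^n}\sum_\epsilon\CDF(f^\epsilon,g^\epsilon).
\]
If the performance of a construction does not depend on the signs, as in Theorem \ref{old}, then these are just its ordinary demerit factors.

Our main result assumes nothing about how $f$ was obtained. Throughout, $h(q)=-q\log_2q-(1-q)\log_2(1-q)$, and
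\[
\kappa=\log_7(9/2)=0.77294\ldots,
\qquad
c=\frac{1-\kappa}{3\kappa-1}=0.17216\ldots>\frac{1}{5.81}.
\]
For $0\leq\theta<1$, we let $q_\theta$ be the unique number in $(0,1/2)$ with $h(q_\theta)+q_\theta=1-\theta$.

\begin{theorem}\label{main}
Let $f$ be a unimodular sequence of length $2^n\ell$ with $n\geq1$, and let $D=\MADF_n(f)$.
\begin{enumerate}[(i).]
\item If $\ell=1$, then $D>1/7.81$.
\item Along any family with $n\to\infty$ and $\log\ell=o(n)$, we have $\liminf D\geq c$.
\item If $\ell\leq2^{\theta n}$ with $0\leq\theta<1$, then $D\geq q_\theta/(2-q_\theta)>0$.
\end{enumerate}
\end{theorem}

The averaging disappears when the theorem is phrased in terms of arrays. An array is identified with a polynomial in several variables, and its demerit factor is again given by \eqref{demerit}; see \cite{BA,Schmidt}. A Boolean function $Q$ of $n$ variables gives the $2\times\cdots\times2$ array $(-1)^{Q(x)}$. The merit factor of this array is the {\it multivariate merit factor} of Gulliver and Parker \cite{GP,Parker}, whose work is the closest to ours. They computed it for several recursive families, and the Rudin-Shapiro function gives the limit $3$. We know of no earlier upper bound that is valid for all Boolean functions and independent of $n$.

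\begin{theorem}\label{arrays}
Consider a unimodular array with $n\geq1$ sides of length $2$, whose remaining side lengths (if any) have product $\ell$. Its autocorrelation demerit factor $D$ satisfies (i)--(iii) of Theorem \ref{main}. In particular, every Boolean function has multivariate merit factor less than $7.81$, and less than $5.81$ if the number of variables is sufficiently large.
\end{theorem}

In any fixed dimension, by contrast, products of the polynomials of \cite{OpenAI1} in separate variables give binary arrays with unbounded merit factor.

For pairs, the bound of Pursley and Sarwate \cite{PS} says that
\begin{equation}\label{PSbound}
\sqrt{\ADF(f)\ADF(g)}+\CDF(f,g)\geq1.
\end{equation}
The mean demerit factors obey a further constraint.

\begin{corollary}\label{pairs}
Along any family of pairs $(f,g)$ of unimodular sequences of length $2^n\ell$ with $n\to\infty$ and $\log\ell=o(n)$,
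\[
\liminf\bigl(\MADF_n(f)+\MADF_n(g)+4\MCDF_n(f,g)\bigr)\geq2+4c>2.688.
\]
\end{corollary}

Some restriction on the seed length is necessary, and the exponent in part (iii) of Theorem \ref{main} cannot be improved.

\begin{theorem}\label{sharp}\quad
\begin{enumerate}[(i).]
\item For $n\geq2$ and $\ell\geq n^32^n$, there is a unimodular sequence of length $2^n\ell$ all of whose twists have demerit factor $O(n^{-3/8})$.
\item For each fixed $n$, there are binary sequences of length $2^n\ell$ all of whose twists have demerit factor tending to $0$ as $\ell\to\infty$.
\end{enumerate}
\end{theorem}

We do not determine the best constant. Theorems \ref{old} and \ref{main} place the largest asymptotic multivariate merit factor between $3$ and $5.81$. We expect that it is $3$, but we prove this only for quadratic Boolean functions. Also, the sharpness of the threshold $\theta=1$ is proved for unimodular sequences, and not for binary ones.

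The paper is arranged as follows. Section \ref{bound} proves Theorems \ref{main} and \ref{arrays} and Corollary \ref{pairs}. The $L^4$ norm of a polynomial $F$ can be computed from the coefficients of either $|F|^2$ or $F^2$. For a variable of degree one, an exact identity links these two expansions, and it shows that if $|F|^2$ is nearly constant, then $F^2$ must be concentrated on monomials whose exponents are mostly even. A counting argument shows that those monomials cannot carry enough mass. Section \ref{quadratic} gives the exact optimum for quadratic functions. Section \ref{examples} presents the examples that prove Theorem \ref{sharp}.

\section{Lower Bound on the Mean Demerit Factor}\label{bound}

We write $w=(w_0,\ldots,w_{n-1})$ and $w^x=\prod_iw_i^{x_i}$. The {\it lift} of a sequence $f$ of length $2^n\ell$ is the $\ell\times2\times\cdots\times2$ array
\[
F(z,w)=\sum_jf_jz^rw^x,
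\]
where $r$ and $x$ are determined from $j$ by \eqref{digits}. Note that $\norm{F}{2}=\norm{f^\epsilon}{2}$ for every $\epsilon$.

We begin by confirming that twisting is the same as changing the signs in the recursion.

\begin{lemma}\label{stems}
Fix a seed of length $\ell$ with nonzero constant coefficient. As $(\sigma_0,\ldots,\sigma_{n-1})$ runs through $\{-1,1\}^n$, the polynomial $p_n$ given by \eqref{recursion} runs through the twists of any one of its values.
\end{lemma}

\begin{proof}
Reversing a sequence of length $2^k\ell$ replaces each digit $x_i$ by $1-x_i$. Hence $(p^\epsilon)^\dag=(\prod_i\epsilon_i)(p^\dag)^\epsilon$. Suppose that \eqref{recursion} with sign $\sigma$ takes $p$ to $p'$. Then \eqref{recursion} with sign $\sigma'$ takes $p^\epsilon$ to the twist of $p'$ by $(\epsilon,\sigma\sigma'\prod_i\epsilon_i)$. This is a bijective function of $(\epsilon,\sigma')$, and the lemma follows by induction.
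\end{proof}

Next we show that averaging over the signs removes the carries between digits.

\begin{lemma}\label{lift}
Let $f$ and $g$ be nonzero sequences of length $2^n\ell$ with lifts $F$ and $G$. Then $\MCDF_n(f,g)=\CDF(F,G)$ and $\MADF_n(f)=\ADF(F)$.
\end{lemma}

\begin{proof}
For indices $j_1,\ldots,j_4$, let $r_a$ and $x_{a,i}$ be the digits of $j_a$, and put $d_i=x_{1,i}+x_{2,i}-x_{3,i}-x_{4,i}$. Then
\[
\norm{f^\epsilon g^\epsilon}{2}^2=\sum_{j_1+j_2=j_3+j_4}f_{j_1}g_{j_2}\conj{f_{j_3}g_{j_4}}\prod_i\epsilon_i^{d_i}.
\]
Averaging over $\epsilon$ retains exactly the terms in which every $d_i$ is even, say $d_i=2u_i$ with $u_i\in\{-1,0,1\}$. For these terms, the equation $j_1+j_2=j_3+j_4$ reads
\[
r_1+r_2-r_3-r_4=-2\ell\sum_i2^iu_i.
\]
The left side has magnitude less than $2\ell$, so both sides vanish. This forces every $u_i$ to be zero, since otherwise the highest nonzero term of the sum would outweigh the others. So the retained terms are those with $r_1+r_2=r_3+r_4$ and all $d_i=0$, and their sum is $\norm{FG}{2}^2$. Setting $g=f$ gives the second claim.
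\end{proof}

We now work with arrays, and allow arbitrary complex entries. Let $R$ be a set of $\ell$ points of $\Z^m$, let $z$ stand for $m$ variables, and let
\begin{equation}\label{array}
F(z,w)=\sum_{r\in R}\ \sum_{x\in\{0,1\}^n}a_{r,x}z^rw^x,
\qquad \norm{F}{2}=1,
\end{equation}
with $n\geq1$. Put
\[
\rho=2^n\ell\max_{r,x}|a_{r,x}|^2\geq1,
\qquad
\Lambda=\rho^2\ell,
\qquad
D=\ADF(F).
\]
If $F$ is a scalar multiple of a unimodular array, then $\rho=1$ and $\Lambda=\ell$.

The monomials $z^sw^t$ in $|F|^2$ have $t\in\{-1,0,1\}^n$, and those in $F^2$ have $t\in\{0,1,2\}^n$. In both cases, the {\it type} of the monomial is the set of $i$ for which $t_i$ is odd. For $T\subseteq\{0,\ldots,n-1\}$, let $\mu(T)$ be the sum of the squared magnitudes of the coefficients of type $T$ in $|F|^2$, and let $\nu(T)$ be the corresponding sum for $F^2$. Both polynomials have squared $L^2$ norm $\norm{F}{4}^4=1+D$, and the constant coefficient of $|F|^2$ is $1$. Therefore
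\begin{equation}\label{masses}
\sum_{T\neq\emptyset}\mu(T)\leq D,
\qquad
\sum_T\nu(T)=1+D.
\end{equation}
The functions $\mu$ and $\nu$ are relatives of the quantum weight enumerators of \cite{SL,Rains}, and the next lemma plays the part of a MacWilliams identity for their first moments.

\begin{lemma}\label{balance}
We have $\sum_T|T|\,\nu(T)=2\sum_T|T|\,\mu(T)$.
\end{lemma}

\begin{proof}
Fix $i$, and write $F=A+w_iB$, where $A$ and $B$ do not involve $w_i$. Then
\begin{align*}
F^2&=A^2+w_i^2B^2+2w_iAB,\\
|F|^2&=|A|^2+|B|^2+w_i\conj{A}B+w_i^{-1}A\conj{B}.
\end{align*}
The functions $AB$, $\conj{A}B$, and $A\conj{B}$ have the same magnitude everywhere. Hence
\[
\sum_{T\ni i}\nu(T)=4\norm{AB}{2}^2,
\qquad
\sum_{T\ni i}\mu(T)=2\norm{AB}{2}^2.
\]
Now sum over $i$.
\end{proof}

The following estimates show that $\mu$ is small on large sets and that $\nu$ is small on small sets.

\begin{lemma}\label{caps}
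For every $T$, we have $\mu(T)\leq\Lambda2^{-|T|}$ and $\nu(T)\leq\Lambda2^{-(n-|T|)}$.
\end{lemma}

\begin{proof}
Let $b(s)$ be the number of pairs $(r,r')\in R^2$ with $r-r'=s$. Since $b(s)\leq\ell$ and $\sum_sb(s)=\ell^2$, we have $\sum_sb(s)^2\leq\ell^3$.

There are $2^{|T|}$ vectors $t\in\{-1,0,1\}^n$ of type $T$. Each can be written as $x-y$ with $x,y\in\{0,1\}^n$ in $2^{n-|T|}$ ways. So the coefficient of $z^sw^t$ in $|F|^2$ is a sum of $b(s)2^{n-|T|}$ products, each of magnitude at most $\rho/(2^n\ell)$. Thus
\[
\mu(T)\leq2^{|T|}\ell^3\left(\frac{2^{n-|T|}\rho}{2^n\ell}\right)^2=\Lambda2^{-|T|}.
\]

The bound $\sum_sb(s)^2\leq\ell^3$ also holds if $b(s)$ counts the pairs with $r+r'=s$. There are $2^{n-|T|}$ vectors $t\in\{0,1,2\}^n$ of type $T$, and each can be written as $x+y$ in $2^{|T|}$ ways. Thus
\[
\nu(T)\leq2^{n-|T|}\ell^3\left(\frac{2^{|T|}\rho}{2^n\ell}\right)^2=\Lambda2^{-(n-|T|)}.\qedhere
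\]
\end{proof}

These two lemmas give the general form of our bound.

\begin{theorem}\label{general}
Let $F$ be as in \eqref{array}.
\begin{enumerate}[(i).]
\item If $\Lambda\leq2^{\theta n}$ with $0\leq\theta<1$, then $D\geq q_\theta/(2-q_\theta)$.
\item If $k=\kappa+n^{-1}\log_7(3\Lambda)$, then $D\geq(1-k)/(3k-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{balance} and \eqref{masses} give
\begin{equation}\label{budget}
n(1+D)=2\sum_T|T|\,\mu(T)+\sum_T(n-|T|)\,\nu(T).
\end{equation}
By Lemma \ref{caps}, the function that sends a set to the value of $\nu$ on its complement satisfies the hypothesis of the elementary Lemma \ref{jensen}, which we postpone to the end of this section. Its total mass is $1+D\geq1$. So for every $u>1$,
\begin{equation}\label{nubound}
\sum_T(n-|T|)\,\nu(T)\leq(1+D)\log_u\bigl(\Lambda(1+u/2)^n\bigr).
\end{equation}

For part (i), write $q=q_\theta$ and take $u=2(1-q)/q$. Then $1+u/2=1/q$, and
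\[
\theta+\log_2(1+u/2)=1-q-h(q)-\log_2q=(1-q)\log_2u.
\]
So the right side of \eqref{nubound} is at most $(1+D)(1-q)n$. Also $\sum_T|T|\mu(T)\leq nD$ by \eqref{masses}. Substituting these into \eqref{budget} gives $q(1+D)\leq2D$, which is the claim.

For part (ii), take $u=7$ and put $K=\kappa n+\log_7\Lambda$. The right side of \eqref{nubound} is then $(1+D)K$. Let $D'=\sum_{T\neq\emptyset}\mu(T)\leq D$. If $D'>0$, apply Lemma \ref{jensen} to the restriction of $\mu$ to nonempty sets. Since $y\log_7(1/y)\leq1/(e\ln7)<1/5$ for all $y>0$, we obtain
\[
\sum_T|T|\,\mu(T)\leq D'K+D'\log_7(1/D')\leq DK+\frac15.
\]
The final bound is trivial if $D'=0$. Now \eqref{budget} and the inequality $2/5<\log_73$ give
\[
n(1+D)\leq(1+3D)K+\frac25\leq(1+3D)kn.
\]
This rearranges to $1-k\leq(3k-1)D$, and $3k-1$ is positive.
\end{proof}

The lower bounds announced in the Introduction now follow.

\begin{proof}[Proof of Theorems \ref{main} and \ref{arrays}]
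By Lemma \ref{lift}, it is enough to treat arrays. For a unimodular array we have $\Lambda=\ell$, so part (iii) is Theorem \ref{general}(i). When $\theta=0$, we have $q_0=0.22709\ldots$, which exceeds $2/8.81=0.22701\ldots$. Hence $q_0/(2-q_0)>1/7.81$, which is part (i). Under the hypotheses of part (ii), the number $k$ in Theorem \ref{general}(ii) tends to $\kappa$, so that $\liminf D\geq c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pairs}]
Let $F$ and $G$ be the lifts of $f$ and $g$, and let $H=F+w_nG$, where $w_n$ is a new variable. Then $H$ is a unimodular array with $n+1$ sides of length $2$ and a side of length $\ell$. Expanding $H^2$ in powers of $w_n$ gives
\[
\norm{H}{4}^4=\norm{F}{4}^4+\norm{G}{4}^4+4\norm{FG}{2}^2.
\]
Since $\norm{H}{2}^2=2\norm{F}{2}^2=2\norm{G}{2}^2$, this says that
\[
\ADF(F)+\ADF(G)+4\CDF(F,G)=2+4\ADF(H).
\]
Apply Lemma \ref{lift} on the left and Theorem \ref{arrays} on the right.
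\end{proof}

\begin{remark}
Katz and Moore \cite{KM} showed that the unimodular pairs attaining equality in \eqref{PSbound} are the Golay pairs, for which $\ADF(f)=\ADF(g)=1-\CDF(f,g)$. Suppose that $(f^\epsilon,g^\epsilon)$ is a Golay pair for every $\epsilon$, with $n\to\infty$ and $\log\ell=o(n)$. Theorem \ref{main} and Corollary \ref{pairs} then confine the limit points of $\MCDF_n(f,g)$ to the interval $[2c,1-c]\subset(0.344,0.828)$. So a construction of this kind cannot make either its autocorrelation or its crosscorrelation negligible.
\end{remark}

\begin{remark}
Theorem \ref{general} gives $\liminf D\geq c$ whenever $\log\Lambda=o(n)$. This covers sequences and arrays over any fixed finite set of nonzero complex numbers, and ternary ones whose proportion of nonzero entries is $2^{-o(n)}$, provided that $\log\ell=o(n)$.
\end{remark}

It remains to supply the lemma used in the proof of Theorem \ref{general}.

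\begin{lemma}\label{jensen}
Suppose that $0\leq\omega(T)\leq\Lambda2^{-|T|}$ for all $T\subseteq\{0,\ldots,n-1\}$, and that $\Omega=\sum_T\omega(T)$ is positive. Then for every $u>1$,
\[
\sum_T|T|\,\omega(T)\leq\Omega\log_u\frac{\Lambda(1+u/2)^n}{\Omega}.
\]
\end{lemma}

\begin{proof}
Let $a=\Omega^{-1}\sum_T|T|\omega(T)$. By Jensen's inequality,
\[
\Omega u^a\leq\sum_T\omega(T)u^{|T|}\leq\Lambda\sum_T(u/2)^{|T|}=\Lambda(1+u/2)^n.
\]
Now take logarithms to base $u$.
\end{proof}

\section{Quadratic Boolean Functions}\label{quadratic}

The Rudin-Shapiro sequence of length $2^n$ has terms $(-1)^{Q(x)}$ with $Q=x_0x_1+x_1x_2+\cdots+x_{n-2}x_{n-1}$. It arises from \eqref{recursion} with seed $1$, and each of its twists has demerit factor $\lambda_n-1$, where
\[
\lambda_n=\frac{4-(-1/2)^n}{3};
\]
see \cite{Littlewood,HJJ,BM}. We show here that no other quadratic function does better. The proof eliminates one or two variables at a time, in the manner of the recursions for interlace polynomials \cite{ABS,AH}.

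\begin{proposition}\label{quad}
Let $Q$ be a polynomial of degree at most $2$ over $\F_2$ in $n$ variables, and let $f$ be the sequence of length $2^n$ with terms $(-1)^{Q(x)}$. Then $\MADF_n(f)\geq\lambda_n-1$.
\end{proposition}

\begin{proof}
For a symmetric $n\times n$ matrix $S$ over $\F_2$, let $\lambda(S)$ be the expected cardinality of $\ker(S+\Delta)$, where $\Delta$ is a uniformly random diagonal matrix. This does not depend on the diagonal of $S$.

Let $S$ be the matrix of the alternating form $Q(x+y)+Q(x)+Q(y)+Q(0)$, and let $F$ be the lift of $f$. Call a set $T$ {\it closed} if $S1_T$ vanishes outside $T$, where $1_T$ is the indicator vector of $T$. If $t\in\{-1,0,1\}^n$ has type $T$, then the coefficient of $w^t$ in $|F|^2$ is, up to sign, the sum of $(-1)^{y\cdot S1_T}$ over those $y$ with prescribed coordinates in $T$. It has magnitude $2^{n-|T|}$ if $T$ is closed, and vanishes otherwise. There are $2^{|T|}$ such vectors $t$, so Lemma \ref{lift} gives
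\[
1+\MADF_n(f)=\sum_{T\text{ closed}}2^{-|T|}.
\]
The probability that $(S+\Delta)1_T=0$ is $2^{-|T|}$ if $T$ is closed and $0$ otherwise. So this sum equals $\lambda(S)$.

We prove by induction that $\lambda(S)\geq\lambda_n$ for every symmetric $S$. Equality holds for $n=0$ and $n=1$, where the values are $1$ and $3/2$. Let $n\geq2$. If the first row of $S$ has no nonzero entry off the diagonal, then $\lambda(S)\geq\frac32\lambda_{n-1}\geq\frac32\geq\lambda_n$.

Otherwise we may reorder the coordinates so that the second entry of the first row is $1$. With probability $1/2$, the upper left entry of $S+\Delta$ is $1$. The kernel of $S+\Delta$ then has the same cardinality as the kernel of the Schur complement of this entry. That complement is a fixed symmetric matrix of order $n-1$ plus a uniformly random diagonal matrix, so the conditional expectation is at least $\lambda_{n-1}$. With probability $1/2$, the upper left entry is $0$, and the upper left $2\times2$ block is invertible whatever its second diagonal entry may be. Conditioning on that entry and taking the Schur complement of the block, we find a conditional expectation of at least $\lambda_{n-2}$. Hence
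\[
\lambda(S)\geq\frac{\lambda_{n-1}+\lambda_{n-2}}{2}=\lambda_n.\qedhere
\]
\end{proof}

\section{Some Examples with Long Seeds and Low Mean Demerit Factor}\label{examples}

A twist changes only the signs of the $M=2^n$ consecutive blocks of length $\ell$. If these blocks occupy nearly disjoint parts of the unit circle, then the signs hardly matter. Both of our examples work in this way. We write $N=M\ell$ and $e(t)=e^{2\pi it}$.

In the first example, each block is a quadratic phase sequence that sweeps through its own arc.

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Define
\[
f_{r+\ell v}=e\left(\frac{r^2}{2N}+\frac{rv}{M}\right),
\qquad 0\leq r<\ell,\quad 0\leq v<M,
\]
and let $G(t)=\sum_{r=0}^{\ell-1}e(r^2/(2N)-rt)$. For every $\epsilon$,
\begin{equation}\label{blocks}
|f^\epsilon(e(-t))|\leq\sum_{v=0}^{M-1}|G(t-v/M)|.
\end{equation}

Suppose that $|t|\leq1/2$. The derivative $r/N-t$ of the phase is monotone on $[0,\ell]$, and has magnitude at most $3/4$ there because $M\geq4$. Under these conditions an exponential sum differs from the corresponding integral by $O(1)$ \cite[Lemma 4.8]{Titchmarsh}. Completing the square, we obtain
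\[
|G(t)|=\left|\int_{-Nt}^{N(1/M-t)}e\left(\frac{y^2}{2N}\right)dy\right|+O(1).
\]
The integral over the whole real line has magnitude $\sqrt N$. For $Y>0$, the integral over $[Y,\infty)$ is $O(\min(\sqrt N,N/Y))$. Let $\psi(t)$ be the minimum of $\sqrt N$ and the reciprocal of the distance from $t$ to $\Z$. It follows that for all real $t$,
\[
|G(t)|\leq\sqrt N\,1_{[0,1/M)+\Z}(t)+O\bigl(\psi(t)+\psi(t-1/M)\bigr).
\]

Insert this in \eqref{blocks}. The indicator functions sum to $1$. Let $\delta(t)$ be the distance from $t$ to $M^{-1}\Z$. In the sum $\sum_v\psi(t-v/M)$, a nearest point $v/M$ contributes $\min(\sqrt N,1/\delta(t))$, and the others together contribute $O(M\log M)$. Hence
\[
|f^\epsilon(e(-t))|\leq\sqrt N+O\bigl(\min(\sqrt N,1/\delta(t))+nM\bigr).
\]
We have $\int_0^1\min(\sqrt N,1/\delta(t))^4\,dt=O(MN^{3/2})$ and $M/\sqrt N=(M/\ell)^{1/2}$. So Minkowski's inequality gives
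\[
\frac{\norm{f^\epsilon}{4}}{\sqrt N}\leq1+O\bigl((M/\ell)^{1/8}+n(M/\ell)^{1/2}\bigr).
\]
All implied constants are absolute. When $\ell\geq n^3M$, the right side is $1+O(n^{-3/8})$, and $\norm{f^\epsilon}{2}=\sqrt N$.
\end{proof}

The second example uses the main theorem of \cite{OpenAI2}: for every $\eta\in(0,1)$ and every sufficiently large $N$, there is a binary sequence $f$ of length $N$ with $(1-\eta)\sqrt N\leq|f(z)|\leq(1+\eta)\sqrt N$ whenever $|z|=1$. The proof below rests on the fact that an ultraflat polynomial resembles a monomial on arcs of length comparable to $1/N$. This phenomenon is known from Erd\'elyi's work \cite{Erdelyi}; we derive the form that we need.

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Fix $M=2^n$, and let $N=M\ell$ tend to infinity. Choose binary sequences $f$ of length $N$ such that $|f|/\sqrt N\to1$ uniformly on the unit circle. For a function $m$ of period $1$, write $f[m]=\sum_jm(j/N)f_jz^j$.

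We claim that if $m(t)=\sum_kb_ke(kt)$ is a fixed trigonometric polynomial with $|m|\leq1$, then
\begin{equation}\label{multiplier}
\limsup_{N\to\infty}\norm{f[m]}{\infty}/\sqrt N\leq1.
\end{equation}
Let $z_N$ be a point of the circle at which $|f[m]|$ is largest, and put $\varphi_N(y)=f(z_Ne^{iy/N})/f(z_N)$. Applying the maximum principle to $f$ and $f^\dag$ shows that $|\varphi_N(y)|\leq(1+o(1))e^{|\operatorname{Im}y|}$. So every subsequence has a further subsequence along which $\varphi_N$ converges locally uniformly to an entire function $\varphi$ of exponential type. We have $\varphi(0)=1$, and $|\varphi|=1$ on the real line. Thus $\varphi(y)\conj{\varphi(\conj y)}=1$ identically, so $\varphi$ has no zeros. By Hadamard's factorization theorem, $\varphi(y)=e^{i\tau y}$ for some real $\tau$. Along this subsequence,
\[
\frac{f[m](z_N)}{f(z_N)}=\sum_kb_k\varphi_N(2\pi k)\longrightarrow m(\tau),
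\]
which proves \eqref{multiplier}.

Now fix $\epsilon$. We have $f^\epsilon=f[s]$, where $s$ takes a constant value $\pm1$ on each interval $[v/M,(v+1)/M)$ and does not depend on $N$. Given $\eta>0$, take $m$ to be a Fej\'er mean of $s$ with $\int_0^1|s-m|^2<\eta^2$. Then $|m|\leq1$. By convergence of Riemann sums, $g=f[s]-f[m]$ satisfies $\norm{g}{2}\leq\eta\sqrt N$ for large $N$.

By the theorem of M.~Riesz, the partial sum operators for Fourier series are uniformly bounded on $L^6$, and therefore so are the projections onto intervals of frequencies. Hence $\norm{f[s]}{6}=O(M\sqrt N)$. Together with \eqref{multiplier}, this gives $\norm{g}{6}=O(M\sqrt N)$ for large $N$. The Cauchy-Schwarz inequality now yields
\[
\norm{g}{4}^4\leq\norm{g}{2}\norm{g}{6}^3=O(\eta M^3N^2).
\]
Using \eqref{multiplier} once more, we find that
\[
\limsup_{N\to\infty}\norm{f^\epsilon}{4}/\sqrt N\leq1+O(\eta^{1/4}M^{3/4}).
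\]
Since $\eta$ is arbitrary, $\ADF(f^\epsilon)\to0$ for each of the finitely many $\epsilon$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} M.~Aigner and H.~van der Holst, Interlace polynomials, {\it Linear Algebra Appl.} {\bf 377} (2004), 11--30.

\bibitem{ABS} R.~Arratia, B.~Bollob\'as, and G.~B.~Sorkin, The interlace polynomial of a graph, {\it J. Combin. Theory Ser. B} {\bf 92} (2004), 199--233.

\bibitem{BA} L.~B\"omer and M.~Antweiler, Optimizing the aperiodic merit factor of binary arrays, {\it Signal Process.} {\bf 30} (1993), 1--13.

\bibitem{BM} P.~Borwein and M.~Mossinghoff, Rudin-Shapiro-like polynomials in $L_4$, {\it Math. Comp.} {\bf 69} (2000), 1157--1166.

\bibitem{Erdelyi} T.~Erd\'elyi, The phase problem of ultraflat unimodular polynomials: the resolution of the conjecture of Saffari, {\it Math. Ann.} {\bf 321} (2001), 905--924.

\bibitem{Golay} M.~J.~E.~Golay, The merit factor of long low autocorrelation binary sequences, {\it IEEE Trans. Inform. Theory} {\bf 28} (1982), 543--549.

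\bibitem{GP} T.~A.~Gulliver and M.~G.~Parker, The multivariate merit factor of a Boolean function, {\it Proc. IEEE Information Theory Workshop}, 2005.

\bibitem{HJJ} T.~H{\o}holdt, H.~E.~Jensen, and J.~Justesen, Aperiodic correlations and the merit factor of a class of binary sequences, {\it IEEE Trans. Inform. Theory} {\bf 31} (1985), 549--552.

\bibitem{JKS} J.~Jedwab, D.~J.~Katz, and K.-U.~Schmidt, Littlewood polynomials with small $L^4$ norm, {\it Adv. Math.} {\bf 241} (2013), 127--136.

\bibitem{KLT} D.~J.~Katz, S.~Lee, and S.~A.~Trunov, Crosscorrelation of Rudin-Shapiro-like polynomials, arXiv:1702.07697.

\bibitem{KM} D.~J.~Katz and E.~Moore, Sequence pairs with lowest combined autocorrelation and crosscorrelation, arXiv:1711.02229.

\bibitem{Littlewood} J.~E.~Littlewood, {\it Some Problems in Real and Complex Analysis}, D.~C.~Heath, 1968.

\bibitem{OpenAI1} OpenAI, Asymptotically minimal maxima of real Littlewood polynomials, preprint, September 2026, github.com/openai/math.

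\bibitem{OpenAI2} OpenAI, Ultraflat real Littlewood polynomials, preprint, October 2026, github.com/openai/math.

\bibitem{Parker} M.~G.~Parker, Univariate and multivariate merit factors, {\it Sequences and Their Applications---SETA 2004}, Lecture Notes in Comput. Sci. 3486, Springer, 2005, 72--100.

\bibitem{PS} M.~B.~Pursley and D.~V.~Sarwate, Bounds on aperiodic cross-correlation for binary sequences, {\it Electron. Lett.} {\bf 12} (1976), 304--305.

\bibitem{Rains} E.~M.~Rains, Quantum shadow enumerators, {\it IEEE Trans. Inform. Theory} {\bf 45} (1999), 2361--2366.

\bibitem{Schmidt} K.-U.~Schmidt, The merit factor of binary arrays derived from the quadratic character, {\it Adv. Math. Commun.} {\bf 5} (2011), 589--607.

\bibitem{SL} P.~Shor and R.~Laflamme, Quantum analog of the MacWilliams identities for classical coding theory, {\it Phys. Rev. Lett.} {\bf 78} (1997), 1600--1602.

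\bibitem{Titchmarsh} E.~C.~Titchmarsh, {\it The Theory of the Riemann Zeta-Function}, second edition, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
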